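\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sort}{sort}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\title{Absorbing sets of subtractive algorithms\\ whose cylinders are not full}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the algorithm which subtracts the $c$th smallest of $a+b$ positive numbers from the $b$ largest. For $c=a$ and $b\ge2$ it is known to have an explicit absorbing set. Miernowski and Nogueira asked what happens for $c<a$. We prove that the same set is absorbing for every $c$ when $b\ge 100a\log(2a)$, and for the generalised Selmer algorithm $c=1$ when $b\ge 12a/5$. We do not reach the expected threshold $b\ge a-c+2$, but for $c=1$ we reduce it to a topological statement.
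\end{abstract}

\section{Introduction}

A subtractive algorithm decreases the coordinates of a positive vector, so each of its orbits has a limit. For the algorithms of Euclid, Brun and Selmer this limit is almost surely the origin. For others almost every orbit is caught by an absorbing set, and some coordinates stay away from zero. We refer to Schweiger \cite{S} for the general theory.

Let $a,b\ge1$ and $1\le c\le a$ be integers, and put $n=a+b$. On the cone $\Lambda=\{x\in\R^n:0\le x_1\le\dots\le x_n\}$ consider the continuous, piecewise linear map
\[
T(x)=T_{a,b,c}(x)=\sort(x_1,\dots,x_a,\,x_{a+1}-x_c,\dots,x_n-x_c).
\]
We write $x^{(k)}=T^k(x)$, $x^\infty=\lim x^{(k)}$ and $\sigma(x)=x_1+\dots+x_n$. The set
\[
A=\{x\in\Lambda:\sigma(x)\le bx_n\}
\]
is forward invariant. It is called \emph{absorbing} if Lebesgue almost every orbit enters it.

The case $c=a$ is well understood. For $a=1$ and $b\ge2$ the set $A$ is absorbing, by Meester and Nowicki \cite{MeN} and Kraaikamp and Meester \cite{KM}. Miernowski and Nogueira \cite{MN} extended this to all $a$ and showed that $x_{a+2}^\infty>0$ almost surely, which proved a conjecture of Schweiger. Fokkink, Kraaikamp and Nakada \cite{FKN} obtained the same result independently. The proof in \cite{MN} depends on the cylinders being full. Fougeron's general theory \cite{F}, which covers the Rauzy gaskets in all dimensions, also requires a Markov structure.

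For $c<a$ the cylinders are not full, and absorption is left open in \cite[Section 8]{MN}. It is shown there that $A$ cannot be absorbing when $b\le a-c+1$, because its complement is then invariant. When $b\ge a-c+2$ some orbits do cross into $A$: the vector with $c-1$ zeros followed by ones lies outside $A$, and its image satisfies $\sigma(x)<bx_n$. The natural statement is therefore the following. (The question in \cite{MN} is asked for $b\ge a-c+3$.)

\begin{conj}\label{conj}
The set $A$ is absorbing for $T_{a,b,c}$ whenever $b\ge a-c+2$.
\end{conj}

The case $c=1$ is the generalised Selmer algorithm of Bruin, Fokkink and Kraaikamp \cite{BFK}. They constructed a Markov partition and an ergodic absolutely continuous invariant measure for $b\le a$. For $b>a\ge2$ the evidence for absorption has, to our knowledge, been only numerical. We know of no triple with $c<a$ for which the conjecture has been proved. Our first result proves it for all $a$ and $c$, provided $b$ is large.

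\begin{thm}\label{general}
Let $a\ge2$, $1\le c\le a$ and $b\ge 100a\log(2a)$. Then $A$ is absorbing.
\end{thm}

For the generalised Selmer algorithm we come within a constant factor of the threshold $b>a$.

\begin{thm}\label{selmer}
Let $c=1$, $a\ge2$ and $b\ge\min\{12a/5,\,4a-4\}$. Then $A$ is absorbing.
\end{thm}

As a consequence, the number of coordinates which tend to zero is almost surely bounded independently of $b$.

\begin{thm}\label{limit}
Let $a<r\le n$, and suppose that the triple $(a,r-a,c)$ satisfies the hypothesis of Theorem \ref{general} or of Theorem \ref{selmer}. Then for almost every $x$ the limit under $T_{a,b,c}$ satisfies $x_{a+1}^\infty=0$ and $x_r^\infty>0$.
\end{thm}

For $c=1$ this gives $x_r^\infty>0$ whenever $r\ge17a/5$, while Conjecture \ref{conj} predicts it for $r>2a$.

The main step towards Theorem \ref{selmer} needs no restriction on $a$ and $b$. It concerns the closed cone
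\[
Z=\{x\in\Lambda:\ bx_n^{(k)}\le\sigma(x^{(k)})\ \text{for all }k\ge0\}.
\]

\begin{thm}\label{regular}
Let $c=1$ and $a,b\ge1$. The boundary of $Z$ has Lebesgue measure zero. In particular, $A$ is absorbing if and only if $Z$ has empty interior.
\end{thm}

Section 2 illustrates the method, and Section 3 collects elementary facts. Section 4 contains the count of preimages behind Theorem \ref{general}. Sections 5 to 7 treat $c=1$: we define a return map, bound the boundaries of its cylinders, and use rational points to show that $Z$ contains no open set. The theorems are proved in Section 8, and Section 9 describes what remains open.

\section{An example}

This section is only an illustration. Take $(a,b,c)=(2,5,1)$. On the cylinder $x_7<2x_1$ we have
\[
y=T(x)=(x_3-x_1,\dots,x_7-x_1,x_1,x_2).
\]
The inequality $x_2\le x_3$ becomes $y_7\le y_1+y_6$, so the cylinder is not full. Such constraints accumulate under iteration, and the image of a long cylinder may be a thin cone far from $A$. Section 6 shows that most of these images are not thin. It follows that if $Z$ has positive measure, it contains an open set.

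An open cone contains integer points, and their orbits reach the face $x_1=0$. Near that face one finds a half-line in $Z$, for instance
\[
(1,\tau+v_2,\dots,\tau+v_7),\qquad \tau\ge\tau_0,
\]
with generic $v_i$. Choose $\tau$ so that one of the last six coordinates is an integer. On average over the six possibilities, the other fractional parts $r_1\le\dots\le r_5$ add up to $5/2$, so we may assume that their sum is at most $5/2$. Adding $1$ to $\tau$ changes $\sigma$ by $1$ modulo $5$. In this way we can make the orbit pass through $(1,1,1+r_1,\dots,1+r_5)$. The next point is $(r_1,\dots,r_5,1,1)$. Its coordinates have sum less than $5$, so it is not in $Z$, a contradiction.

\section{Notation and first remarks}

Put $s(x)=\sigma(x)/b$. Then
\begin{equation}\label{mono}
s(Tx)=s(x)-x_c,\qquad (Tx)_n\ge x_n-x_c .
\end{equation}
Thus $x_n-s(x)$ does not decrease along orbits, and $T^{-1}Z=Z$. For $x\in Z$ we have $bs(x)\le(a+1)x_{a+1}+(b-1)s(x)$, so
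\begin{equation}\label{comp}
x_n\le s(x)\le(a+1)x_{a+1}\qquad(x\in Z).
\end{equation}

A point is \emph{generic} if its coordinates are rationally independent. The branches of $T$ lie in $GL_n(\Z)$, so they preserve Lebesgue measure and genericity. In particular, $A$ is absorbing if and only if $Z$ is a null set.

We often give the coordinates labels and follow them through the sorting. At a given step, the $b$ coordinates which decrease are \emph{active}, the others are \emph{idle}, and $x_c$ is the \emph{pivot}. The step is \emph{closing} if $x_{a+1}<2x_c$. A step which is not closing leaves the first $c$ coordinates in place. If $x_c>0$, then by \eqref{mono} a closing step must occur. The steps up to and including the first closing one form the \emph{run} of $x$. They all have the same pivot.

\begin{lemma}\label{run}
Let $t=x_c>0$, and let $x'$ be the point at which the run of $x$ makes its closing step. Suppose that a coordinate is idle at some step of the run. Then its value in $x'$ is at most $x'_a+t$, and its value in $Tx'$ is at most $x'_a<2t$.
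\end{lemma}

\begin{proof}
Consider the last step of the run at which the coordinate is idle. If this is the closing step, the claim is clear. Otherwise, just after that step, the $b$ coordinates which were active are at most $t$ below it. It is active from then on, so this is still true in $x'$. Counting the coordinate itself, $b+1$ coordinates of $x'$ are at least its value minus $t$. Hence its value is at most $x'_a+t$, and the closing step lowers it by $t$.
\end{proof}

The next lemma is essentially Proposition 8.2 of \cite{MN}.

\begin{lemma}\label{zero}
If $x$ is generic, then $x_{a+1}^\infty=0$. Moreover $x\in Z$ if and only if $x^\infty=0$.
\end{lemma}

\begin{proof}
By \eqref{mono} the pivots tend to $0$. There are infinitely many closing steps, so $x_{a+1}^\infty=0$. If $x\in Z$, then $x^\infty=0$ by \eqref{comp}. If $x^\infty=0$, then $x_n^{(k)}-s(x^{(k)})$ is nondecreasing with limit $0$, so $x\in Z$.
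\end{proof}

\section{Counting preimages}

For generic $x$, let $R(x)$ be the point reached at the end of the run of $x$.

\begin{prop}\label{count}
Let $a\ge2$ and $b\ge100a\log(2a)$. For every generic $y\in Z$,
\[
\sum_{x:\,R(x)=y}\Big(\frac{s(y)}{s(x)}\Big)^n\le\frac12 .
\]
\end{prop}

\begin{proof}
Let $R(x)=y$. Suppose that the run has $N$ steps and that its pivot has position $j$ in $y$. Then $x=\sort(y+y_jm)$ for an integer vector $m$ with $0\le m_i\le N$, $m_j=0$ and $\sum m_i=bN$.

Let $\nu$ be the number of coordinates of $y$ smaller than $2y_j$, and put $\beta=\nu-a$. These numbers depend only on $y$ and $j$. Since the last step is closing, $\beta\ge1$. By Lemma \ref{run}, $m_i=N$ for $i>\nu$, and therefore
\begin{equation}\label{sums}
\sum_{i\le\nu,\ i\ne j}m_i=\beta N,\qquad \sum_{i\ne j}(N-m_i)=(a-1)N .
\end{equation}
From $bs(y)\le2\nu y_j+(n-\nu)s(y)$ we get $\beta s(y)\le 2\nu y_j$. Hence
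\[
\frac{s(x)}{s(y)}=1+\frac{Ny_j}{s(y)}\ge1+\frac{\beta N}{2\nu}.
\]

First consider the indices $j$ with $\beta\le a$. There are at most $2a$ of them, since $j\le\nu\le2a$. By the first equation in \eqref{sums} and Bernoulli's inequality, the number of vectors $m$ for given $j$ and $N$ is at most
\[
\prod_{i=1}^{\nu-2}\Big(1+\frac{\beta N}{i}\Big)\le\prod_{i=1}^{\nu-2}\Big(1+\frac{\beta N}{2\nu}\Big)^{2\nu/i}\le\Big(1+\frac{\beta N}{2\nu}\Big)^{4a\log(6a)} .
\]
Put $E=n-4a\log(6a)$, so that $E\ge5a\log(16a)$. These indices contribute at most
\[
2a\sum_{N\ge1}\Big(1+\frac N{4a}\Big)^{-E}\le2a\Big(1+\frac1{4a}\Big)^{-E}\Big(1+\frac{4a+1}{E-1}\Big)\le4a\,e^{-E/(5a)}\le\frac14 .
\]

Now let $\beta>a$, so that $s(x)/s(y)\ge1+N/4$. We have $1+aN/i\le\frac45(1+5a/i)(1+N/4)$ and $\binom{p+q}{p}\le(10/9)^p\,10^q$. By the second equation in \eqref{sums}, the number of vectors $m$ is at most
\[
\prod_{i=1}^{n-2}\Big(1+\frac{aN}i\Big)\le\Big(\frac45\Big)^{n-2}\binom{n-2+5a}{n-2}\Big(1+\frac N4\Big)^{n-2}\le10^{5a}\Big(\frac89\Big)^{n-2}\Big(1+\frac N4\Big)^{n-2}.
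\]
Since $\sum_{N\ge1}(1+N/4)^{-2}\le4$, these indices contribute at most $4n\,10^{5a}(8/9)^{n-2}$. This is less than $1/4$ for $n\ge138a$ and $a\ge2$, and our hypothesis implies $n\ge138a$.
\end{proof}

\section{A return map for $c=1$}

In Sections 5 to 7 we take $c=1$. The letter $C$ denotes positive constants depending only on $a$ and $b$, and $\asymp$ means equality up to such factors. Norms are Euclidean, and linear forms are written as row vectors.

In analogy with \cite[Section 5]{MN}, we induce on the closing steps. Let
\[
\Theta=\{x:\ 0<x_1<\dots<x_n,\quad x_{a+1}<2x_1,\quad x_n<2(a+1)x_1\}.
\]
By \eqref{comp}, a generic orbit in $Z$ makes all its closing steps in $\Theta$. For generic $x\in\Theta$ put $z=Tx$, and let $y=\Phi(x)$ be the first point of $z,Tz,\dots$ with $y_{a+1}<2y_1$. Then $y_1=z_1$, and $y=\sort(z-z_1m)$ for a nonnegative integer vector $m$ with $m_1=0$.

Divide $\Theta$ into open convex cones by fixing the permutation which sorts $Tx$ and the integers $k_{il}$ such that
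\begin{equation}\label{cell}
k_{il}z_1<z_i-z_l<(k_{il}+1)z_1\qquad(1\le l<i\le n).
\end{equation}
These data decide every comparison made between $z$ and $y$, and also whether $y\in\Theta$. The cells mapped into $\Theta$ are called \emph{letters}. On a letter $\alpha$ we have $x=M_\alpha\Phi(x)$, where $M_\alpha\in GL_n(\Z)$ is nonnegative. All columns of $M_\alpha$ except the first have entries $0$ or $1$. The \emph{walls} of $\alpha$ are the finitely many linear forms whose positivity defines the cell.

For a word $w=\alpha_1\cdots\alpha_N$ put $M_w=M_{\alpha_1}\cdots M_{\alpha_N}$ and
\[
\Delta_w=\{x:\ \Phi^{k-1}(x)\in\alpha_k\text{ for }1\le k\le N\}.
\]
Only words with nonempty cylinder $\Delta_w$ are considered. The walls of $w$ are the forms $\xi M_{\alpha_1\cdots\alpha_{k-1}}^{-1}$, where $\xi$ is a wall of $\alpha_k$. The cylinder is the set where they are all positive. The coordinates of a point of $\Theta$ are comparable, so
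\begin{equation}\label{dist}
|M_wy|\asymp\|M_w\|\,|y|\quad(y\in\overline\Theta),\qquad \|M_{uw}\|\asymp\|M_u\|\,\|M_w\| .
\end{equation}
On a letter, $|z|/z_1\le C\|M_\alpha\|$. In particular only finitely many letters have norm $\|M_\alpha\|$ below a given bound.

\begin{lemma}\label{contract}
There is $\theta\in(0,1)$ such that, for every word $w$ of length $N$, every nonzero $x\in\overline{\Delta_w}$ and every linear form $\xi$,
\begin{equation}\label{contr}
|\xi M_w|\le C\|M_w\|\Big(\theta^N|\xi|+\frac{|\xi(x)|}{|x|}\Big).
\end{equation}
If $N=1$ and $\xi(x)=0$, then $|\xi M_w|\le C|\xi|$.
\end{lemma}

\begin{proof}
After subtracting a multiple of $\sigma$ from $\xi$, and by continuity, we may assume that $\xi(x)=0$ and that $x=M_wy\in\Delta_w$. If $N=1$, all entries of $\xi M_w$ except the first are $O(|\xi|)$, and the relation $\xi M_wy=0$ bounds the first.

We use Doeblin's argument. The matrix $Q_{il}=(M_w)_{il}y_l/x_i$ is stochastic. If all entries of one of its columns are at least $\eta\ge0$, then $\sum\xi_ix_i=0$ gives
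\[
\sum_l|(\xi M_w)_l|\,y_l\le(1-\eta)\sum_i|\xi_i|\,x_i .
\]
By \eqref{dist}, it suffices to obtain a fixed gain $\eta>0$ within every block of $n^2(a+1)$ letters. If a letter has norm larger than a suitable constant, then the first column of its matrix $Q$ has entries at least $1/2$, because the other columns of $M_\alpha$ are bounded. If the block contains no such letter, its matrix is bounded, and it is enough to show that this matrix has a positive column.

Express the coordinate $x_i$ at the start of the block in terms of the current labelled coordinates. Let $H_i$ be the set of labels which occur in this expression. It never shrinks, and it acquires the pivot whenever one of its members is active.

Suppose that the pivot is outside $H_i$ at the start of some letter. Since $c=1$, each pivot is either the previous pivot or a coordinate which has just been active. So, as long as $H_i$ does not grow, the pivot stays outside $H_i$ and all members of $H_i$ stay idle. The position of an idle coordinate never decreases, and it increases at each closing step. Hence no coordinate stays idle during $a+1$ letters, and $H_i$ grows within that time.

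Each $H_i$ grows at most $n-1$ times. Disregarding the last $a$ letters of the block, there are therefore at most $n(n-1)(a+1)$ letters at whose start the pivot is outside some $H_i$. At the start of some other letter the pivot belongs to every $H_i$. Its label gives a positive column.
\end{proof}

\section{Boundaries of cylinders}

We now prove an inequality of Lasota--Yorke type \cite{LY} for the images of cylinders. The difficulty is that many walls may pass through one point. The idea of handling this by an induction on dimension comes from Tsujii's work on piecewise linear expanding maps \cite{T}. Our map is projective and has infinitely many branches, so we give a complete argument.

Let $\B$ be the unit ball. For an open convex polyhedral cone $P\subset\Lambda$ put
\[
\vol P=\operatorname{Leb}(P\cap\B),\qquad \per P=\area(\partial P\cap\B).
\]
We use $\vol$ for measurable cones as well. A point of $P\cap\B$ moving in the direction $-e_i$ meets $\partial P$ inside $\B$. So the projection of $P\cap\B$ along $e_i$ has area at most $\per P$, and $\vol P\le\per P$. The convex body $P\cap\B$ has surface area $\per P+n\vol P\le(n+1)\per P$, and this also bounds the area of its hyperplane sections. Thus cutting $P$ by a bounded number of hyperplanes multiplies the total of $\per$ by a bounded factor.

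For a space $W$ of linear forms let $|x|_W=\max\{|\xi(x)|:\xi\in W,\ |\xi|=1\}$. If $\dim W\ge2$, then
\begin{equation}\label{hardy}
\vol P\le I(P,W):=\int_{P\cap\B}\frac{dx}{|x|_W}\le(n+1)\per P .
\end{equation}
The last inequality is the divergence theorem for the unit field $\nabla|x|_W$, whose divergence is $(\dim W-1)/|x|_W$. By homogeneity, $I(P,W)=\frac n{n-1}\int_{P\cap\B}|x|/|x|_W\,dx$.

For $P\subset\Theta$ and a set $\W$ of words of equal length, define
\[
P_w=M_w^{-1}(P\cap\Delta_w),\qquad J_w=\|M_w\|^{-n},\qquad S(P,\W)=\sum_{w\in\W}J_w\per P_w .
\]
The map $M_w^{-1}$ preserves volume, and it multiplies area in $\ker\xi$ by $|\xi M_w|/|\xi|$. So \eqref{dist} gives
\begin{equation}\label{change}
J_w\vol P_w\asymp\vol(P\cap\Delta_w),\qquad
J_w\per P_w\asymp\sum_F\frac{|\xi_FM_w|}{|\xi_F|\,\|M_w\|}\area(F\cap\B),
\end{equation}
where $F\subset\ker\xi_F$ runs over the facets of $P\cap\Delta_w$. The first relation also holds for measurable cones, and hence for integrals of nonnegative functions which are homogeneous of degree $0$.

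\begin{lemma}\label{deep}
Let $D\ge1$, and let $\W$ consist of words of length $N$, each containing a letter of norm at least $D$. Then $S(P,\W)\le C_N(D^{-1}\per P+\vol P)$, where $C_N$ depends only on $a$, $b$ and $N$.
\end{lemma}

\begin{proof}
It suffices to treat $N=1$. The general case follows by applying this estimate at each position, with $D$ at the position of the large letter and with $1$ elsewhere.

After a bounded number of cuts, we may assume that the permutation which sorts $z=Tx$ is constant on $P$. By \eqref{change} and the last claim of Lemma \ref{contract}, the facets contained in $\partial P$ contribute at most $CD^{-1}\per P$.

The other facets lie in hyperplanes $\xi=z_i-z_l-kz_1=0$ with $l<i$. We compute in the coordinates $z$, which changes areas and volumes by bounded factors. In terms of $y=\Phi(x)$, the form $\xi$ is $y_{i'}-y_{l'}-k'y_1$. It vanishes at a nonzero point of $\overline\Theta$, so $|k'|\le C$. By \eqref{change}, such a facet $F$ of $P\cap\alpha$ contributes at most $C\|M_\alpha\|^{-1}\area(F\cap\B)/|\xi|$. Here $\area(F\cap\B)/|\xi|$ is the area of the projection of $F\cap\B$ along $e_i$.

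Fix $i$ and $l$. On a line parallel to $e_i$ the coordinate $z_1$ is constant, and the hyperplanes are met at intervals of length $z_1$. On almost every such line, each crossing lies in at most two of the facets. At a crossing we have $\|M_\alpha\|^{-1}\le\min\{D^{-1},Cz_1/|z|\}$. Use the first bound for the last crossing in a chord of $T(P)\cap\B$, and the second bound for all the others. The chord then contributes at most $C(D^{-1}+\int dz_i/|z|)$. Integration over all chords gives $C(D^{-1}\per P+\vol P)$.
\end{proof}

\begin{prop}\label{LY}
There is $\lambda<1$ such that, for every $P\subset\Theta$, every $N$ and every set $\W$ of words of length $N$,
\begin{equation}\label{ly}
S(P,\W)\le C(\lambda^N\per P+\vol P).
\end{equation}
\end{prop}

\begin{proof}
Say that $(P,\W)$ has \emph{rank at most $j$} if there is a space $W$ of dimension $j$ containing all those walls of words in $\W$ which vanish somewhere in $P$. Every pair has rank at most $n$. We prove by induction on $j$ that \eqref{ly} holds, with constants $K_j$ and $\lambda_j<1$, for pairs of rank at most $j$.

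If $j=1$, each nonempty $P\cap\Delta_w$ is $P$ or one of the two parts into which a fixed hyperplane divides it. The cylinders are disjoint, so \eqref{contr} and \eqref{change} give $S(P,\W)\le C\theta^N\per P$.

Let $j\ge2$, and assume the claim for $j-1$.

\medskip\noindent
\emph{One block.} We show that for each $\kappa>0$ there are $N_0$ and $K$ such that
\begin{equation}\label{block}
S(P,\W)\le\kappa\per P+K\,I(P,W)
\end{equation}
whenever the words have length $N_0$ and $(P,\W)$ has rank at most $j$, with space $W$.

We shall choose $N_0$, then $D$, then $\delta$. The words containing a letter of norm at least $D$ are covered by Lemma \ref{deep}. Only finitely many words of length $N_0$ contain no such letter. Let $\mathcal F$ be the finite set of their walls, normalised to length one. Choose $\delta>0$ so small that, for all independent $\xi_1,\dots,\xi_j\in\mathcal F$ with span $V$,
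\begin{equation}\label{delta}
\max_i|\xi_i(x)|\ge2\sqrt n\,\delta\,|x|_V\qquad\text{for all }x.
\end{equation}

Let $\eta_1,\dots,\eta_j$ be an orthonormal basis of $W$. Cut $P$ according to which of the forms $\pm\eta_i$ is largest. In the part where, say, $\eta_1$ is largest, cut further along the hyperplanes $\eta_i/\eta_1\in\delta(\Z+\omega)$, for $i\ge2$. In this part $|\nabla(\eta_i/\eta_1)|\le C/|x|_W$. By the coarea formula, for some $\omega\in[0,1)$ these further cuts have total area at most $C\delta^{-1}I(P,W)$ in $\B$. We obtain finitely many convex cones $Q$ with
\[
\sum_Q\per Q\le C\per P+C\delta^{-1}I(P,W).
\]

A unit form $\xi\in W$ which vanishes somewhere in $Q$ satisfies $|\xi(x)|\le\sqrt n\,\delta|x|_W$ throughout $Q$. By \eqref{delta}, the forms of $\mathcal F\cap W$ which vanish somewhere in $Q$ do not span $W$. So the induction hypothesis applies to $Q$ and the words of $\W$ without large letters. For each such word $\per P_w\le\sum_Q\per Q_w$. Altogether,
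\[
S(P,\W)\le K_{j-1}\Big(\lambda_{j-1}^{N_0}\sum_Q\per Q+\vol P\Big)+C_{N_0}\big(D^{-1}\per P+\vol P\big).
\]
The coefficient of $\per P$ is $CK_{j-1}\lambda_{j-1}^{N_0}+C_{N_0}D^{-1}$. It does not involve $\delta$, and it is less than $\kappa$ if first $N_0$ and then $D$ are large. This proves \eqref{block}.

\medskip\noindent
\emph{Iteration.} Now let $(P,\W)$ have rank at most $j$, with space $W$ and words of any length $N$. Let $\W_k$ be the set of their prefixes of length $kN_0$, and put $S_k=S(P,\W_k)$ and $S_0=\per P$. For $u\in\W_k$, the cone $P_u$ together with the continuations of $u$ of length $N_0$ has rank at most $j$, with space $WM_u$. Hence \eqref{block} and \eqref{dist} give
\[
S_{k+1}\le C\kappa S_k+CK\sum_{u\in\W_k}J_u\,I(P_u,WM_u).
\]
For $y\in P_u$ and $x=M_uy$, apply \eqref{contr} to a unit form $\xi\in W$ with $\xi(x)=|x|_W$. We get
\[
\frac{|y|}{|y|_{WM_u}}\le\frac{|y|\,|\xi M_u|}{|x|_W}\le C\Big(1+\theta^{kN_0}\frac{|x|}{|x|_W}\Big).
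\]
By \eqref{change} and \eqref{hardy}, the last sum is therefore at most $C(\vol P+\theta^{kN_0}\per P)$. Fix $\kappa$ so that $C\kappa\le1/2$. Then
\[
S_{k+1}\le\tfrac12S_k+CK(\vol P+\theta^{kN_0}\per P),
\]
which gives \eqref{ly} for the prefixes. The remaining letters number fewer than $N_0$, and they cost a bounded factor by Lemma \ref{deep} with $D=1$.
\end{proof}

\begin{prop}\label{open}
Let $Y\subset Z$ be a closed cone of positive measure with $T(Y)\subset Y$. Then $Y$ has nonempty interior.
\end{prop}

\begin{proof}
Generic orbits in $Y$ visit $\Theta$, so $\vol(Y\cap\Theta)>0$. Let $\W_N$ be the set of words of length $N$ whose cylinders meet $Y$. These cylinders cover the generic points of $Y\cap\Theta$. By \eqref{contr}, two points of one cylinder make an angle of at most $C\theta^N$. Since $Y$ is closed, $\sum_{w\in\W_N}\vol(\Delta_w\setminus Y)\to0$.

Write $\Theta_w=M_w^{-1}\Delta_w$. The invariance of $Y$, \eqref{change} and Proposition \ref{LY} give
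\[
\sum_{\W_N}J_w\vol(\Theta_w\setminus Y)\le\varepsilon_N,\qquad
\sum_{\W_N}J_w\per\Theta_w\le C,\qquad
\sum_{\W_N}J_w\vol\Theta_w\ge C^{-1}\vol(Y\cap\Theta),
\]
with $0<\varepsilon_N\to0$. Hence there are a constant $L$ and words $w=w_N$ such that
\[
\per\Theta_w+\varepsilon_N^{-1}\vol(\Theta_w\setminus Y)\le L\vol\Theta_w .
\]
The inradius of a convex body is at least its volume divided by its surface area. So each $\Theta_{w_N}\cap\B$ contains a ball of radius $1/(L+n)$. Infinitely many of them contain one fixed ball of half this radius. That ball lies in $Y$ up to a null set. As $Y$ is closed, it lies in $Y$.
\end{proof}

\section{Rational points}

\begin{prop}\label{rational}
Let $c=1$ and $a\ge2$. If $Z$ has nonempty interior, then $b<4a-4$ and $b<12a/5$.
\end{prop}

\begin{proof}
We may assume $b\ge2$. Put $d=a-1$.

\medskip\noindent
\emph{A half-line in $Z$.} The interior of $Z$ is an open cone, so it contains an integer point $p^0$ with $\sigma(p^0)\equiv1\pmod b$. Some iterate $p=T^k(p^0)$ has $p_1=0$, and still $\sigma(p)\equiv1\pmod b$. Since $p\in Z$, the congruence forces $p_n<s(p)$. In particular, the number $q$ of nonzero coordinates of $p$ is at least $b+1$.

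The point $p^0$ lies in the closure of an open convex cone on which $T^k$ is linear. So $Z$ contains an open convex set with $p$ in its closure. Choose a point $p+v$ in this set with $v$ generic. Then $v_1>0$, and we rescale $v$ so that $v_1=1$. By convexity and homogeneity,
\[
x(\tau)=\tau p+v\in Z\qquad\text{for all large real }\tau .
\]
The first coordinate of $x(\tau)$ is $1$. Let $r_1\le\dots\le r_{b+d}$ be the fractional parts of the other coordinates. They have period $1$ in $\tau$. Put
\[
X=r_1+\dots+r_{b+d},\qquad U=X-(b-d-1).
\]

\medskip\noindent
\emph{Inequalities for the fractional parts.} We claim that, for every $\tau$,
\begin{equation}\label{res}
b\,r_{d+h}\le U+h\qquad(0\le h\le b-1).
\end{equation}
Let $\tau$ be large, and let $x'$ be the point at which the run of $x(\tau)$ makes its closing step. If the $i$th coordinate were active throughout the run, its difference from $s$ would stay constant. Initially this difference is $\tau(s(p)-p_i)+O(1)$, which is large. At $x'$ it is less than $2(a+1)$, by \eqref{comp}. So every coordinate is idle at some step, and Lemma \ref{run} gives $1\le x'_i\le x'_a+1<3$ for all $i$.

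Let $h$ be the number of coordinates of $x'$ which are at least $2$. Then $0\le h\le b-1$ and $\sigma(x')=n+h+X$. Also $\sigma(x')\equiv\sigma(x(\tau))\pmod b$. Replacing $\tau$ by $\tau+1$ preserves the $r_i$ and raises $h$ by $1$ modulo $b$. Thus every value of $h$ occurs.

These $h$ coordinates, and the $d$ coordinates $x_2',\dots,x_a'$, have fractional parts at most $x'_a-1$. So $x'_a\ge1+r_{d+h}$. Finally $Tx'\in Z$ gives $x'_a\le s(x')-1$. Hence $b(2+r_{d+h})\le n+h+X$, which is \eqref{res}.

\medskip\noindent
\emph{The choice of $\tau$.} Let $X'(\tau)$ be the sum of the fractional parts of the $q$ coordinates with $p_i>0$. This periodic function has mean $q/2$ and slope $\sigma(p)$, with downward jumps of size $1$. It attains its minimum at a jump.

Suppose that $X'\ge(q-1)/2$ everywhere. Then its left limits at the jumps are at least $(q+1)/2$, so its mean between consecutive jumps is at least $q/2$. Equality must hold on every such interval, so each has length $1/\sigma(p)$. All the jump times then differ by rational numbers, contrary to the genericity of $v$.

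We may therefore fix $\tau$ with $r_1=0$ and $X'<(q-1)/2$. For this $\tau$,
\[
X<\frac{q-1}2+(b+d-q)\le\frac b2+d-1 .
\]
Together with \eqref{res} for $h=0$, this gives
\begin{equation}\label{U}
0\le U<2d-\frac b2 .
\end{equation}
Thus $b<4d=4a-4$, and the proof is complete if $a=2$.

\medskip\noindent
\emph{The second bound.} Let $d\ge2$, and suppose that $b\ge\frac{12}5(d+1)$. We have $r_1=0$ and $br_i\le U$ for $i\le d$. We also have $br_{d+h}\le\min\{b,U+h\}$ for $1\le h\le b$. Since $0\le U\le b$,
\[
\sum_{h=1}^b\max\{U+h-b,0\}\ge\frac{U(U+1)}2 .
\]
Adding the bounds for the $r_i$, we obtain
\[
bX\le(b+d-1)U+\frac{b(b+1)}2-\frac{U(U+1)}2 .
\]
Substituting $X=U+b-d-1$ turns this into
\[
b(b-2d-3)\le U(g-U),\qquad\text{where } g=2d-3>0 .
\]
Our assumption gives $b>6g/5$ and $b-2d-3\ge g/5$, so the left side exceeds $6g^2/25$. By \eqref{U} we have $U<2g/5$, so the right side is less than $6g^2/25$. This is a contradiction.
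\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\mu=\int_Ze^{-s(x)}dx$, which is finite. The map $R$ has countably many branches, each preserving Lebesgue measure, and $R^{-1}Z=Z$ on generic points. The ratio $s(x)/s(y)$ is constant along each ray in a branch. Passing to polar coordinates and using Proposition \ref{count}, we get
\[
\mu=\int_Z\sum_{R(x)=y}e^{-s(x)}\,dy=\int_Z\sum_{R(x)=y}\Big(\frac{s(y)}{s(x)}\Big)^ne^{-s(y)}\,dy\le\frac\mu2 .
\]
Hence $Z$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $Y$ be the boundary of $Z$ relative to $\Lambda$. It is a closed cone in $Z$ with empty interior. Since $T$ is continuous and $T^{-1}Z=Z$, we have $T(Y)\subset Y$. By Proposition \ref{open}, $Y$ is a null set. So $Z$ is null if and only if its interior is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selmer}]
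By Proposition \ref{rational}, $Z$ has empty interior. Apply Theorem \ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We follow the deduction of Theorem 1.2 in \cite{MN}. Let $x$ be generic. Then $x_{a+1}^\infty=0$ by Lemma \ref{zero}. Suppose that $x^\infty$ has exactly $r'\ge r$ zero coordinates. From some time $k$ on, the other coordinates stay above the first $r'$. The first $r'$ coordinates then evolve under $T_{a,r'-a,c}$ and tend to the origin. By Lemma \ref{zero} they form a point of the set $Z'$ associated with that map.

The triple $(a,r'-a,c)$ also satisfies the hypothesis of Theorem \ref{general} or \ref{selmer}, so $Z'$ is null. Therefore $x$ lies in one of the countably many null sets $T^{-k}(Z'\times\R^{n-r'})$.
\end{proof}

\section{The remaining parameters}

For $c=1$, Conjecture \ref{conj} remains open when $a<b<\min\{12a/5,4a-4\}$. For $a=2$ this leaves only $b=3$. By Theorem \ref{regular}, the question in this range is whether $Z$ contains an open set. The proof of Proposition \ref{rational} shows that it would be enough to exclude the half-lines $\tau p+v$ constructed there. We excluded them by following a single run. A smaller $b$ seems to require control of many runs.

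For $1<c<a$ the conjecture remains open below the bound of Theorem \ref{general}, and there is a further obstacle: cylinders need not shrink to rays. Let $\varphi$ be the golden ratio and $1<\gamma<\varphi$. The map $T_{3,1,2}$ sends $x=(1,\gamma,\varphi,\gamma\varphi)$ to a multiple of the same vector with $\varphi/\gamma$ in place of $\gamma$. Append $b-1$ coordinates equal to $\sigma(x)$. This gives a segment of directions in the set $Z$ of $T_{3,b,2}$, all with the same itinerary. So Lemma \ref{contract} has no direct analogue for these maps.

\end{document}
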